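\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ga}{\Gamma}
\newcommand{\ep}{\varepsilon}
\newcommand{\f}{\infty}
\newcommand{\ov}{\overline}
\newcommand{\set}[1]{\left\{#1\right\}}

\begin{document}

\title{The density spectrum of Cantor measure without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The pointwise densities of the Cantor measure at $x$ are governed by a number $\tau(x)$, which records how closely the orbit of $x$ approaches the endpoints of the Cantor set. Allaart and Kong described the range $\Ga$ of $\tau$ and proved that the Hausdorff dimension of each level set $\tau^{-1}(t)$ equals the local dimension of $\Ga$ at $t$. They evaluated the two numbers case by case, using entropy plateaus and tuning. We give a short proof that treats all $t$ at once: both numbers are the limit of the growth rates of closed paths in a sequence of finite graphs. We also prove all the other assertions of their three main theorems. Only textbook properties of Hausdorff dimension are assumed.
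\end{abstract}

\maketitle

\section{Introduction}\label{sec:introduction}

Fix $0<\rho<1/2$. The maps $x\mapsto\rho x$ and $x\mapsto\rho x+1-\rho$ generate a Cantor set $C\subset[0,1]$ of Hausdorff dimension $s=\log2/\log(1/\rho)$. Let $T:C\to C$ be the map having these two contractions as inverse branches, and put
\[
\tau(x):=\liminf_{n\to\f}\,\min\set{T^n(x),\,1-T^n(x)},\qquad x\in C.
\]
Feng, Hua and Wen \cite{FHW} found that, for $\rho\le1/3$, the lower and upper $s$-densities of the natural measure $\mu$ on $C$ are
\[
\Theta^s_*(\mu,x)=2^{-1-s}\big(1-\rho-\tau(x)\big)^{-s},\qquad
\Theta^{*s}(\mu,x)=2^{-s}\big(1-\rho+\rho\tau(x)\big)^{-s},
\]
the second formula having countably many exceptions. Questions about the densities thus become questions about the \emph{density spectrum} $\Ga:=\tau(C)$ and the sets
\[
L(t):=\set{x\in C:\tau(x)=t},\qquad S(t):=\set{x\in C:\tau(x)\ge t}.
\]

After initial work by Wang, Wu and Xiong \cite{WWX}, these sets were analyzed by Allaart and Kong \cite{AK}. Our purpose is to give a simpler proof of their main results \cite[Theorems 1.2, 1.4 and 1.6]{AK}, which we now state. The first identifies $\Ga$, up to a change of coordinates, with a set introduced by Allouche and Cosnard \cite{AC1,AC2}.

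\begin{theorem}[Allaart and Kong]\label{main:topology}
We have
\begin{equation}\label{eq:representation}
\Ga=\set{t\in C: t\le T^n(t)\le 1-t\ \text{ for all }n\ge0}.
\end{equation}
This set is closed, and it has infinitely many isolated points and infinitely many accumulation points. Moreover:
\begin{enumerate}[{\rm(i)}]
\item a point $t\in\Ga$ is isolated exactly when $T^n(t)=1-t$ for some $n\ge1$;
\item $\min\Ga=0$ is an accumulation point, and $\max\Ga=\rho/(1+\rho)$ is isolated.
\end{enumerate}
\end{theorem}

For $t\in\R$ write $\delta(t):=\dim_H(\Ga\cap[t,1])$, where $\dim_H\emptyset=0$.

\begin{theorem}[Allaart and Kong]\label{main:dimension}
\mbox{}
\begin{enumerate}[{\rm(i)}]
\item $\dim_H\Ga=s$.
\item If $0<t\le1$, then $\delta(t)=\dim_HS(t)<s$.
\item The function $\delta$ is non-increasing and continuous, and it is locally constant at Lebesgue almost every point.
\end{enumerate}
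\end{theorem}

The third and hardest theorem determines the dimension of the level sets. It involves the \emph{bifurcation set}
\[
E:=\set{t\in\R:\delta(t+\ep)<\delta(t-\ep)\ \text{ for all }\ep>0}.
\]

\begin{theorem}[Allaart and Kong]\label{main:level}
Every $t\in\Ga$ satisfies
\begin{equation}\label{eq:main}
\dim_HL(t)=\lim_{\ep\to0}\dim_H\big(\Ga\cap(t-\ep,t+\ep)\big).
\end{equation}
Moreover:
\begin{enumerate}[{\rm(i)}]
\item $L(t)$ is countably infinite when $t$ is isolated in $\Ga$;
\item $E$ is a Cantor set with $0\in E\subset\Ga$ and $\dim_HE=s$;
\item $\dim_HL(t)=\delta(t)=\dim_HS(t)$ when $t\in E$.
\end{enumerate}
\end{theorem}

The proof in \cite{AK} passes to the doubling map and uses the work of Douady \cite{Douady} and Tiozzo \cite{Tiozzo15,Tiozzo18} on the entropy of real quadratic polynomials. The parameters are sorted by their position among the tuning windows, and each side of \eqref{eq:main} is evaluated for each class. The lower bounds require recursively constructed connecting words, called reset blocks, and an analysis of level sets under tuning. We know of no other proof of \eqref{eq:main}.

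Our starting point is that prescribing the first $n$ digits $w$ of $\tau(x)$ is a condition on a finite graph: a tail of $x$ or of $1-x$ must be a path that visits the vertex $w$ infinitely often. If $h(w)$ is the normalized growth rate of the number of closed paths at $w$, we show that
\begin{equation}\label{eq:plan}
\dim_H(\Ga\cap[w])=\dim_H\tau^{-1}([w])=h(w),\qquad
\dim_HL(t)=\lim_{n\to\f}h(t_1\dots t_n).
\end{equation}
Here $[w]$ is any cylinder meeting $\Ga$, and $t_1t_2\dots$ is the coding of $t\in\Ga$. The identity \eqref{eq:main} follows at once. Closed paths at a vertex can be concatenated freely, so no connecting words have to be found. We never need to know the shape of the graph, so the parameters do not have to be classified.

\begin{remark}
Several ideas come from earlier work. To produce many points of $\Ga$ we put an extremal word in front of a slightly reduced full shift, as Moreira does for the Lagrange spectrum in \cite[Lemma 3]{Moreira}. Level sets of Lagrange values have been studied through transitive components of finite type approximations by Moreira and Villamil \cite{MV} and by Villamil \cite{Villamil}. A result equivalent to the equality in Theorem \ref{main:dimension}\,(ii) was proved by Tiozzo \cite{Tiozzo15}. The facts in Sections \ref{sec:V} and \ref{sec:survivor} are essentially known; we give their sources there, together with full proofs. Our contribution is the route through \eqref{eq:plan}.
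\end{remark}

\begin{remark}
The method of \cite{AK} gives information beyond the three theorems, namely the location of the plateaus of $\delta$ and a tuning formula for $\dim_HL(t)$ when $t\notin E$. We neither use nor reprove these.
\end{remark}

The paper is arranged as follows. Section \ref{sec:preliminaries} fixes notation. Section \ref{sec:V} treats periodic and isolated points, and Section \ref{sec:loops} proves \eqref{eq:representation}, \eqref{eq:main} and \eqref{eq:plan}. Section \ref{sec:survivor}, which is independent of the two preceding sections, supplies the continuity needed for Theorem \ref{main:dimension}. The remaining assertions are derived in Section \ref{sec:proofs}.

\section{Preliminaries}\label{sec:preliminaries}

We identify $x=(1-\rho)\sum_{i\ge1}x_i\rho^{i-1}\in C$ with its coding $x_1x_2\ldots\in\set{0,1}^\N$. Then $T$ is the shift, the order of $C$ is the lexicographic order, and $1-x$ is the \emph{reflection} $\ov x$, obtained by exchanging the digits $0$ and $1$. If $x$ and $y$ share exactly $n$ initial digits, then
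\begin{equation}\label{eq:metric}
(1-2\rho)\rho^n\le|x-y|\le\rho^n.
\end{equation}
Words of equal length are also ordered lexicographically. A \emph{subword} is a block of consecutive digits, a \emph{tail} of $x$ is a point $T^nx$ with $n\ge0$, and the \emph{cylinder} $[w]$ is the set of points beginning with the word $w$.

For a point or a word $x$, put $\|x\|:=\min\set{x,\ov x}$. The point $\|x\|$ begins with the word $\|x_1\dots x_n\|$, and $\tau(x)=\liminf_n\|T^nx\|\in C$. Define
\[
K(t):=\set{x\in C:\|T^nx\|\ge t\ \text{ for all }n\ge0}\quad(t\in\R),\qquad
V:=\set{t\in C:t\in K(t)}.
\]
These sets are compact, and $V$ is the right side of \eqref{eq:representation}. We have
\begin{equation}\label{eq:easy}
\Ga\subset V.
\end{equation}
Indeed, if $t=\tau(x)=\lim_k\|T^{n_k}x\|$ with $n_k\to\f$, then $\|T^it\|=\lim_k\|T^{n_k+i}x\|\ge t$ for all $i\ge0$.

\begin{definition}
Let $w$ be a word of length $n\ge1$. A word or a point is \emph{$w$-allowed} if each of its subwords $v$ of length $n$ satisfies $\|v\|\ge w$, that is, $w\le v\le\ov w$.
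\end{definition}

Every point of $V\cap[w]$ is $w$-allowed. Truncation to $n$ digits is monotone and continuous, so $\tau(x)$ begins with the word $\liminf_i\|x_{i+1}\dots x_{i+n}\|$. Therefore
\begin{equation}\label{eq:criterion}
\tau(x)\in[w]\quad\Longleftrightarrow\quad
\begin{array}{l}
\text{some tail of $x$ is $w$-allowed, and}\\
\text{$w$ or $\ov w$ occurs infinitely often in $x$.}
\end{array}
\end{equation}

We write $\lg y:=\log y/\log(1/\rho)$, so that $s=\lg2$. Three standard facts about a set $A\subset C$ will be used (see \cite{Falconer}); in them $c$ denotes a constant.
\begin{enumerate}
\item[(D1)] The set $A^*$ of all $x$ such that $x$ or $\ov x$ has a tail in $A$ satisfies $\dim_HA^*=\dim_HA$. Indeed, it is a countable union of similar copies of $A$.
\item[(D2)] Let $b\ge1$. If for each $k$ the points of $A$ have at most $cb^k$ distinct prefixes of length $k$, then $\dim_HA\le\lg b$.
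\item[(D3)] Let $0<r<1$, and let $f:A\to\R$ satisfy $|f(x)-f(y)|\le cr^n$ whenever $x$ and $y$ share $n$ initial digits. If $\dim_Hf(A)=1$, then $\dim_HA\ge\lg(1/r)$. Indeed, $f$ is H\"older with exponent $\lg(1/r)$, by \eqref{eq:metric}.
\end{enumerate}
We also need the usual lower bound for sets of concatenations.

\begin{lemma}\label{lem:product}
For $j\ge1$ let $W_j$ be a nonempty set of words of length $p_j\ge1$, and suppose that $p_{j+1}/(p_1+\dots+p_j)\to0$. Then the set $W_1W_2\cdots:=\set{u_1u_2\ldots:u_j\in W_j}$ has Hausdorff dimension at least $\liminf_j(\lg\#W_j)/p_j$.
\end{lemma}

\begin{proof}
Take $0<d<d'$ below this lower limit, and put $q_j=p_1+\dots+p_j$. Choosing the words $u_j\in W_j$ independently and uniformly defines a probability measure on $W_1W_2\cdots$. A cylinder of length $k\in[q_j,q_{j+1})$ has measure at most $(\#W_1\cdots\#W_j)^{-1}\le c\rho^{d'q_j}$. Since $q_{j+1}/q_j\to1$, this is at most $c\rho^{dk}$ for large $k$. By \eqref{eq:metric} and the mass distribution principle, the dimension is at least $d$.
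\end{proof}

\section{Periodic and isolated points of $V$}\label{sec:V}

Call a word $u=u_1\dots u_n$ \emph{extremal} if
\begin{equation}\label{eq:extremal}
\|u_{i+1}\dots u_n\|\ge u_1\dots u_{n-i}\qquad\text{for all }0\le i<n.
\end{equation}
Prefixes of points of $V$ are extremal. The next lemma is the only fact about the structure of $V$ that enters the proof of \eqref{eq:main}. It is a symmetric version of a familiar property of Lyndon words (cf.\ \cite{Duval}).

\begin{lemma}\label{lem:periodic}
Every extremal word is a prefix of a periodic point of $V$.
\end{lemma}

\begin{proof}
Let $u$ be extremal of length $n$. The case $i=0$ of \eqref{eq:extremal} gives $u_1=0$. Let $p$ be the least $i\ge1$ for which \eqref{eq:extremal} is an equality, or $p=n$ if there is none, and put $a=u_1\dots u_p$. The word $u_{p+1}\dots u_n$ equals $u_1\dots u_{n-p}$ or its reflection. Accordingly, $u$ is a prefix of $t=a^\f$ or of $t=(a\ov a)^\f$. In both cases $\|T^it\|$ has period $p$ as a function of $i$. It equals $t$ for $i=0$, and it exceeds $t$ for $0<i<p$, where \eqref{eq:extremal} is strict. Hence $t\in V$.
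\end{proof}

The description of the isolated points of $V$ goes back to Allouche and Cosnard \cite{AC2}. In the second half of the proof we change the last digit of a suitable prefix, as in \cite[Lemma 4.1]{KL}.

\begin{proposition}\label{prop:isolated}
A point $t\in V$ is isolated in $V$ if and only if $T^pt=\ov t$ for some $p\ge1$. In that case $L(t)$ is countably infinite.
\end{proposition}

\begin{proof}
Suppose $T^pt=\ov t$. Then $t=w^\f$, where $w=a\ov a$ and $a=t_1\dots t_p$. In a $w$-allowed point, every subword $b$ of length $p$ satisfies $b\le\ov a$. If $b$ follows an occurrence of $a$, then also $ab\ge a\ov a$, and so $b=\ov a$. By symmetry, $\ov a$ is always followed by $a$. Thus $t$ is the only $w$-allowed point of $[w]$. It follows that $V\cap[w]=\set t$ and, by \eqref{eq:criterion}, that $L(t)\subset\set t^*$. Since $t$ is a periodic point of $V$, we have $\tau(t)=t$. Hence $L(t)=\set t^*$, which is countably infinite.

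Now suppose that no such $p$ exists, so that $T^it<\ov t$ for all $i\ge0$. Let $r(i)$ be the least $n>i$ with $t_{i+1}\dots t_n<\ov{t_1\dots t_{n-i}}$. As $r$ is unbounded, there are infinitely many $i\ge1$ such that $r(i)>r(j)$ for all $j<i$. Fix one of them and put $n=r(i)$. Then $t_n=0$, and the word $u:=t_1\dots t_{n-1}1$ ends with $\ov{t_1\dots t_{n-i}}$.

We claim that $u$ is extremal. Since $u_1=0$, it suffices to check that
\[
t_1\dots t_{n-j}\le u_{j+1}\dots u_n\le\ov{t_1\dots t_{n-j}}\qquad\text{for }0<j<n.
\]
The left inequality holds because $u_{j+1}\dots u_n>t_{j+1}\dots t_n$ and $t\in V$. For $j<i$ the right inequality holds because $r(j)<n$. For $j\ge i$ it holds because $u_{j+1}\dots u_n$ is a subword of $\ov t$ and $t\in V$. This proves the claim. By Lemma \ref{lem:periodic}, some point of $V$ shares exactly $n-1\ge i$ initial digits with $t$. Since $i$ can be arbitrarily large, $t$ is not isolated.
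\end{proof}

\section{Loops, level sets and the local dimension of $\Ga$}\label{sec:loops}

Let $w$ be a word of length $n$ with $V\cap[w]\ne\emptyset$.

\begin{definition}
A \emph{$w$-loop} is a nonempty word $u$ such that $uw$ is $w$-allowed and begins with $w$. We let $N_p(w)$ be the number of $w$-loops of length $p$, and put
\[
h(w):=\sup_{p\ge1}\frac{\lg N_p(w)}{p},\qquad\text{where }\lg0=-\f.
\]
\end{definition}

Consider the directed graph whose vertices are the words $v$ of length $n$ with $\|v\|\ge w$, with an edge from $v_1\dots v_n$ to $v_2\dots v_{n+1}$ whenever both are vertices. Its paths of length $p$ correspond to the $w$-allowed words of length $p+n$. Thus the $w$-loops $u$ of length $p$ correspond, through the words $uw$, to the closed paths of length $p$ at the vertex $w$.

\begin{lemma}\label{lem:loops}
\mbox{}
\begin{enumerate}[{\rm(i)}]
\item A finite concatenation of $w$-loops is a $w$-loop. An infinite concatenation $x$ of $w$-loops satisfies $\tau(x)\in[w]$.
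\item If $w$ is a prefix of $w'$, then every $w'$-loop is a $w$-loop.
\item Every prefix of a point of $V\cap[w]$ is a prefix of a $w$-loop. In particular, $h(w)\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Concatenate the closed paths and use \eqref{eq:criterion}.

(ii) Let $u$ be a $w'$-loop. Then $uw$ is a prefix of $uw'$, so it begins with $w$. Each subword of $uw$ of length $|w|$ is a prefix of a subword of $uw'$ of length $|w'|$, so $uw$ is $w$-allowed.

(iii) We may assume that the prefix has length at least $n$. By Lemma \ref{lem:periodic} it is a prefix of a periodic point $a^\f\in V\cap[w]$. This point is $w$-allowed and begins with $a^kw$ for each $k\ge1$, so each $a^k$ is a $w$-loop.
\end{proof}

\begin{proposition}\label{prop:cylinder}
If $V\cap[w]\ne\emptyset$, then $\dim_H(V\cap[w])=\dim_H\tau^{-1}([w])=h(w)$.
\end{proposition}

\begin{proof}
In this proof ``loop'' means $w$-loop, and $N_p=N_p(w)$.

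\emph{Upper bound.} Let $Y$ be the set of points all of whose prefixes are prefixes of loops. Then $V\cap[w]\subset Y$ by Lemma \ref{lem:loops}\,(iii), and $\tau^{-1}([w])\subset Y^*$ by \eqref{eq:criterion}. A prefix of length $k$ of a loop is also a prefix of a loop of length at most $k+2^n$: follow the closed path for $k$ steps, and then return to $w$ by a shortest path. So the number of these prefixes is at most
\[
N_k+\dots+N_{k+2^n}\le c\rho^{-kh(w)},
\]
where $c$ depends only on $w$. By (D1) and (D2), both dimensions are at most $h(w)$.

\emph{Lower bound.} We may assume $h(w)>0$. Fix $q$ with $N_q\ge2$, and let $p=kq$, where $k$ is so large that $p\ge n$ and $N_q^k>2p+2$. Let $v$ be the least value of $\|v'\|$, as $v'$ runs over the subwords of length $2p$ of all loops. Loops are $w$-allowed and long loops begin with $w$, so $v$ begins with $w$. Fix a loop $u$ containing $v$ or $\ov v$. Let $W$ be the set of loops of length $p$ that occur neither in $v$ nor in $\ov v$. Then
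\[
\#W\ge N_p-2(p+1)\ge N_q^k-2p-2>0.
\]

Take $x\in F:=uWWW\cdots$. By Lemma \ref{lem:loops}\,(i), every subword of $x$ is a subword of a loop. Hence
\[
\|x_{i+1}\dots x_{i+2p}\|\ge v\qquad\text{for all }i\ge0.
\]
Equality holds for some $i$, by the choice of $u$. It fails for all $i\ge|u|$, because $x_{i+1}\dots x_{i+2p}$ then contains a word of $W$. Consequently the sequence $(\|T^ix\|)_{i\ge0}$ attains its infimum, say $t=\|T^mx\|$, and $t\in[v]\subset[w]$. Since $\|T^it\|=\|T^{m+i}x\|\ge t$ for all $i\ge0$, we have $t\in V$.

Thus $F\subset(V\cap[w])^*$. Also $F\subset\tau^{-1}([w])$, by Lemma \ref{lem:loops}\,(i). By (D1) and Lemma \ref{lem:product}, both dimensions in the statement are at least
\[
\dim_HF\ge\frac{\lg(N_q^k-2kq-2)}{kq}.
\]
Let $k\to\f$, and then take the supremum over $q$.
\end{proof}

\begin{proposition}\label{prop:level}
If $t\in V$, then $L(t)\ne\emptyset$ and $\dim_HL(t)=\lim_{n\to\f}h(t_1\dots t_n)$.
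\end{proposition}

\begin{proof}
Put $w_n=t_1\dots t_n$. By Lemma \ref{lem:loops}\,(ii) the numbers $h(w_n)$ decrease to a limit $h$. Since $L(t)\subset\tau^{-1}([w_n])$ for each $n$, Proposition \ref{prop:cylinder} gives $\dim_HL(t)\le h$.

Choose $p_n$ such that the set $W_n$ of $w_n$-loops of length $p_n$ satisfies $(\lg\#W_n)/p_n>h-1/n$. In particular $W_n\ne\emptyset$. Put $k_n=np_{n+1}$ and
\[
F:=W_1^{k_1}W_2^{k_2}W_3^{k_3}\cdots,
\]
so that a point of $F$ consists of $k_1$ words from $W_1$, then $k_2$ words from $W_2$, and so on. Let $x\in F$ and $n\ge1$. By Lemma \ref{lem:loops}\,(ii), a tail of $x$ is a concatenation of $w_n$-loops, so $\tau(x)\in[w_n]$. As $n$ is arbitrary, $\tau(x)=t$. Hence $\emptyset\ne F\subset L(t)$. Finally, each word taken from $W_{n+1}$ has length $p_{n+1}$ and is preceded by at least $np_{n+1}$ digits. Thus Lemma \ref{lem:product} applies and gives $\dim_HF\ge h$.
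\end{proof}

\begin{corollary}\label{cor:main}
We have $\Ga=V$, and \eqref{eq:main} holds for every $t\in\Ga$. Moreover,
\begin{equation}\label{eq:open}
\dim_H\tau^{-1}(U)=\dim_H(\Ga\cap U)\qquad\text{for every open }U\subset\R.
\end{equation}
\end{corollary}

\begin{proof}
Proposition \ref{prop:level} and \eqref{eq:easy} give $\Ga=V$. The cylinders $[t_1\dots t_n]$ form a neighborhood base of $t$ in $C$. So, by Propositions \ref{prop:cylinder} and \ref{prop:level}, both sides of \eqref{eq:main} equal $\lim_nh(t_1\dots t_n)$. For \eqref{eq:open}, write $U\cap C$ as a countable union of cylinders and apply Proposition \ref{prop:cylinder} to those that meet $\Ga$.
\end{proof}

\section{The dimension of the survivor sets $K(t)$}\label{sec:survivor}

The function $\varphi(t):=\dim_HK(t)$ is known to be continuous; see \cite{Douady,MT,Nilsson,Urbanski} for this and related results. We prove it by a classical argument from the theory of unimodal maps: $\varphi$ is monotone, and maps of constant slope realize a dense set of values. For $1/2<z<1$ put
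\[
g_z(x):=\sum_{i=1}^\f(-1)^{x_i}z^i,\qquad x\in C.
\]
This is essentially the kneading series of Milnor and Thurston \cite{MT}. We have $g_z(\ov x)=-g_z(x)$ and
\begin{equation}\label{eq:g}
g_z(x)=\sum_{i=1}^n(-1)^{x_i}z^i+z^ng_z(T^nx).
\end{equation}
In the next proof, Steps 1 and 2 amount to a case of the entropy formula for maps of constant slope (cf.\ \cite{MS}). Step 3 is modeled on Parry's description of $\beta$-expansions \cite{Parry}.

\begin{proposition}\label{prop:slope}
For each transcendental $z\in(1/2,1)$ there is a point $t_z\in C$ such that $g_z(t_z)=1$ and $\varphi(t_z)=\lg(1/z)$.
\end{proposition}

\begin{proof}
Write $g=g_z$, and let
\[
Z:=\set{x\in C:|g(T^nx)|\le1\ \text{ for all }n\ge0}.
\]
Like the sets $K(t)$, this set is compact and invariant under $T$ and under reflection.

\emph{Step 1: $\dim_HZ\ge\lg(1/z)$.} Since $2z>1$, every $y\in[-1,1]$ can be written as $z(\pm1+y')$ with $y'\in[-1,1]$. Iterating this gives a point $x\in Z$ with $g(x)=y$. Hence $g(Z)=[-1,1]$, and (D3) applies with $r=z$.

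\emph{Step 2: $\dim_HZ\le\lg(1/z)$.} Fix $k\ge1$. As $z$ is transcendental, there is $\eta>0$ such that all the sums $\pm z\pm\dots\pm z^j$ with $1\le j\le k$ have modulus greater than $2\eta$. By \eqref{eq:g}, for each $x\in C$ the times $j$ at which $|g(T^jx)|\le\eta$ are then more than $k$ apart.

Let $I$ be an interval of length $\eta z^n$, and put $A=Z\cap g^{-1}(I)$. Suppose that $x,y\in A$ share exactly $j<n$ initial digits. By \eqref{eq:g}, the numbers $g(T^jx)$ and $g(T^jy)$ differ by at most $\eta$. Also $0$ lies between them, because $g\ge0$ on $Z\cap[0]$ and $g\le0$ on $Z\cap[1]$. Hence $|g(T^jx)|\le\eta$.

It follows that, in the binary tree of prefixes of length at most $n$ of points of $A$, each branch passes through at most $n/k+1$ vertices having two children. So this tree has at most $2^{n/k+1}$ leaves. We can cover $[-1,1]$ by at most $2\eta^{-1}z^{-n}+1$ intervals $I$, and (D2) gives $\dim_HZ\le\lg(2^{1/k}/z)$. Now let $k\to\f$.

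\emph{Step 3: the point $t=\min Z$ satisfies $g(t)=1$ and $K(t)=Z$.} The invariance of $Z$ gives $Z\subset K(t)$. Let $M$ be the maximum of $g$ on $K(t)$, attained at $x$. Then $x\ge t$, and $M\ge1$ by Step 1. If $x>t$, let $n$ be the first index at which they differ. Then $x_n=1$ and $t_n=0$, so
\[
M-g(t)=z^n\big(-2+g(T^nx)-g(T^nt)\big)\le z^n(M-1)\le z(M-1).
\]
The bound $M-g(t)\le z(M-1)$ also holds if $x=t$. Therefore
\[
0\le(1-z)(M-1)\le g(t)-1\le0,
\]
and so $M=g(t)=1$. The invariance of $K(t)$ now gives $K(t)\subset Z$, and we take $t_z=t$.
\end{proof}

\begin{corollary}\label{cor:continuous}
The function $\varphi$ is continuous on $\R$.
\end{corollary}

\begin{proof}
It is non-increasing, and by Proposition \ref{prop:slope} its range is a dense subset of $[0,s]$. So it has no jumps.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem \ref{main:topology}]
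Corollary \ref{cor:main} gives \eqref{eq:representation}, so $\Ga$ is closed, and Proposition \ref{prop:isolated} gives (i). The points $(0^k1^k)^\f$, $k\ge1$, lie in $\Ga$, are isolated by (i), and converge to $0$. The points $t=(0^k1)^\f$, $k\ge2$, also lie in $\Ga$. They are not isolated, since $11$ occurs in $\ov t$ but not in $t$.

Finally, every $t\in\Ga$ begins with $0$. If $t\ne(01)^\f$, then $t$ contains $00$ or $11$, and the inequalities $t\le\|T^it\|$ force $t$ to begin with $00$. Hence $\max\Ga$ is the isolated point $(01)^\f=\rho/(1+\rho)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:dimension}]
For all $t\in\R$ and $\ep>0$ we have
\[
\Ga\cap[t,1]\subset K(t)\subset S(t)\subset\tau^{-1}\big((t-\ep,\f)\big).
\]
By \eqref{eq:open}, this gives $\delta(t)\le\varphi(t)\le\dim_HS(t)\le\delta(t-\ep)$. Using these inequalities also at $t+\ep$ and $t-\ep$, we obtain
\[
\varphi(t+\ep)\le\delta(t)\le\dim_HS(t)\le\varphi(t-\ep).
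\]
Corollary \ref{cor:continuous} now shows that
\begin{equation}\label{eq:equal}
\delta(t)=\dim_HS(t)=\varphi(t)\qquad\text{for all }t\in\R,
\end{equation}
and that $\delta$ is continuous. By its definition, $\delta$ is non-increasing, and it is locally constant off the closed null set $\Ga$. This proves (iii). Since $K(0)=C$, we get (i). If $t>0$, choose $k$ with $\rho^k<t$. No point of $K(t)$ contains the word $0^k$, so (D2) gives $\varphi(t)\le k^{-1}\lg(2^k-1)<s$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main:level}]
The identity \eqref{eq:main} is in Corollary \ref{cor:main}, and (i) is in Proposition \ref{prop:isolated}.

(ii) The complement of $E$ is the set of points near which $\delta$ is constant. So $E$ is a closed subset of $\Ga$, and it has no isolated points because $\delta$ is continuous. It contains $0$, since $\delta(\ep)<s=\delta(-\ep)$ for all $\ep>0$. Thus $E$ is a Cantor set.

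To find its dimension we show that $z$ is a H\"older function of $t_z$ when $z$ is near $1/2$. This is an easy case of an estimate of Tiozzo \cite{Tiozzo18}. Fix $1/2<r\le11/20$. The function $\delta$ takes only countably many values off $E$, whereas $\delta(t_z)=\lg(1/z)$ by Proposition \ref{prop:slope} and \eqref{eq:equal}. So there is a set $J$ of transcendental numbers, with countable complement in $(1/2,r)$, such that the points $t_z$, $z\in J$, are distinct and lie in $E$.

Let $z\in J$. Then $t_z$ begins with $000$, since otherwise
\[
1=g_z(t_z)\le\frac z{1-z}-2z^3\le\frac{11}9-\frac14<1.
\]
Hence, for $1/2<y<r$,
\[
\frac{d}{dy}\,g_y(t_z)\ge2(1+2y+3y^2)-\frac1{(1-y)^2}\ge\frac{11}2-\frac{400}{81}>\frac12.
\]
If $y,z\in J$ and the points $t_y,t_z$ share $n$ initial digits, then $g_z(t_z)=1=g_y(t_y)$ gives
\[
\frac{|y-z|}2\le|g_y(t_z)-g_z(t_z)|=|g_y(t_z)-g_y(t_y)|\le\frac{2r^{n+1}}{1-r}.
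\]
Applying (D3) to the map $t_z\mapsto z$, we get $\dim_HE\ge\lg(1/r)$. Letting $r\to1/2$ gives $\dim_HE=s$.

(iii) Let $t\in E$ and $\ep>0$. Up to one point, $\Ga\cap[t-\ep,1]$ is the union of $\Ga\cap(t-\ep,t+\ep)$ and $\Ga\cap[t+\ep,1]$. Since $\delta(t+\ep)<\delta(t-\ep)$, it follows that
\[
\dim_H\big(\Ga\cap(t-\ep,t+\ep)\big)=\delta(t-\ep).
\]
Let $\ep\to0$ and use \eqref{eq:main}, \eqref{eq:equal} and the continuity of $\delta$.
\end{proof}

\begin{example}
Let $\rho=1/3$ and $t=(001)^\f=1/13$. For a prefix $w$ of $t$ of length at least $3$, a point is $w$-allowed exactly when it avoids $000$ and $111$. These points form an irreducible shift of finite type with entropy $\log\frac{1+\sqrt5}2$, and the $w$-loops are the words $u$ such that $u^\f$ lies in this shift and in $[w]$. So $h(w)=\lg\frac{1+\sqrt5}2$ for every such $w$, and Proposition \ref{prop:level} gives
\[
\dim_HL(1/13)=\frac{\log\big((1+\sqrt5)/2\big)}{\log3}.
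\]
This agrees with the value found at the end of \cite{AK}.
\end{example}

\end{document}
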